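# A short proof of the conditional asymptotic stability of the good Boussinesq standing wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulén proved that, for powers $p\ge2$, an even–odd solution of the generalized good Boussinesq equation that stays near the standing wave converges to it locally. We give a short elementary proof, valid for every $p>1$. It applies one virial identity twice: to the perturbation, and to an exponential time average of it. No spatial regularizing operator or decomposition along the unstable mode is needed.

## 1. Introduction

Let $p>1$ and $f(s)=|s|^{p-1}s$. The generalized good Boussinesq system on the line is
$$
u_t=v_x,\qquad v_t=\bigl(-u_{xx}+u-f(u)\bigr)_x. \tag{1}
$$
It has the unstable standing wave $(Q,0)$, where
$$
Q(x)=\Bigl(\tfrac{p+1}{2}\operatorname{sech}^2\tfrac{(p-1)x}{2}\Bigr)^{1/(p-1)},\qquad Q''-Q+Q^p=0 .
$$
Let $X$ be the space of pairs in $H^1\times L^2$ with even first component and odd second component. A *global solution* is an element of $C([0,\infty);X)$ satisfying (1) in distributions.

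**Theorem 1.** *Let $p>1$. There are $\delta_*,\varepsilon,C>0$ such that every global solution with*
$$
\delta:=\sup_{t\ge0}\|(u,v)(t)-(Q,0)\|_{H^1\times L^2}\le\delta_*
$$
*satisfies*
$$
\int_0^\infty\!\!\int_{\mathbb R}\operatorname{sech}^2(\varepsilon x)\bigl[(u_x-Q')^2+(u-Q)^2+v^2\bigr]\,dx\,dt\le C\delta^2. \tag{2}
$$
*Moreover $(u,v)(t)\rightharpoonup(Q,0)$ weakly in $H^1\times L^2$, and for every $\gamma>0$ and every compact interval $I$,*
$$
\lim_{t\to\infty}\Bigl(\|u(t)-Q\|_{L^\infty(I)}+\|(1-\gamma\partial_x^2)^{-1}u_t(t)\|_{L^\infty(I)}\Bigr)=0. \tag{3}
$$

### Previous results

Theorem 1 contains the main theorem of Maulén [M, Theorem 1.1]. That theorem is (3) for $p\ge2$ and small $\gamma$, with the second term measured in $L^2(I)$. Its proof combines:

- spectral theory for a fourth-order operator, and a decomposition along its unstable mode;
- weighted estimates for the regularizing operator $(1-\gamma\partial_x^2)^{-1}$;
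- four virial functionals, and a fifth functional for the unstable mode.

I know of no other proof. The recent classification of even solutions by Li, Wang and Zhang [LWZ] quotes the theorem from [M].

For orbitally *stable* travelling waves, Maulén and Muñoz [MM] proved asymptotic stability for $2\le p<5$ and a range of speeds, using further virial estimates. Bae, Cuccagna, Del Santo and Maeda [BCDM] treated all stable speeds and all $1<p<5$, combining a virial inequality with Kato smoothing obtained from Jost functions and resolvent estimates. Neither result covers the standing wave.

### What is new

As in [M], we use a "dual" system whose virial has a good sign, but whose unknowns are too rough. The usual remedy is to smooth them in space ([KMM], [M], and recently [HM] for another equation). Spatial smoothing does not commute with the equation, and the two higher-order virials in [M] are there to undo it.

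We average in time instead. The average commutes with the linearized equation and gains the missing derivatives. It is undone exactly by the first identity in (12) below. Besides shortening the proof, this approach covers the range $1<p<2$, which was left open in [M]. The only spectral input is Sturm's theory for a Schrödinger operator.

The other ideas are known. The virial functional comes from Muñoz, Poblete and Pozo [MPP], and the dual variable from Martel [Ma]. The coupling of virials at two scales is due to Kowalczyk, Martel and Muñoz [KMM]. The sign of the dual virial comes, as in [M], from parity and the monotonicity of $Q$. Time averaging itself is a classical device, for instance in parabolic theory.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is an independent complement, which constructs the manifold of data to which the theorem applies.

## 2. Two lemmas

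We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing. Constants in $\lesssim$ depend only on $p$. Put
$$
\alpha=\min(1,p-1),\qquad V=pQ^{p-1},\qquad L=-\partial_x^2+1-V .
$$
Note that $|Q'|\le Q\lesssim e^{-|x|}$ and $xV'\le0$.

For $0<k\le\frac12$, set
$$
\theta_k=\tanh(kx),\qquad \zeta_k=\operatorname{sech}(kx),\qquad \|y\|_k=\|\zeta_ky\|,
$$
so that $\theta_k'=k\zeta_k^2$ and $\zeta_k'=-k\theta_k\zeta_k$. Define
$$
E_k(a,b)=3\|(\zeta_ka)_x\|^2+(1-k^2)\|a\|_k^2+\|b\|_k^2 .
$$
This is comparable to $\|a_x\|_k^2+\|a\|_k^2+\|b\|_k^2$, uniformly in $k$.

**Lemma 2 (virial identity).** *Let $(a,b,q)\in C([0,\infty);H^1\times L^2\times H^{-1})$ satisfy*
$$
a_t=b_x,\qquad b_t=(a-a_{xx})_x+q .
$$
*Then*
$$
\frac{d}{dt}\int\theta_k\,ab=-\frac k2E_k(a,b)+\langle q,\theta_ka\rangle . \tag{4}
$$

*Proof.* The system has constant coefficients, and the time-integrated form of (4) is continuous in the stated norms. So we may mollify in $x$ and assume smoothness. Drop the index $k$. Integration by parts gives
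$$
\frac d{dt}\int\theta ab=-\frac12\int\bigl[\theta'(b^2+a^2+3a_x^2)-\theta'''a^2\bigr]+\langle q,\theta a\rangle .
$$
Now use $\theta'=k\zeta^2$ together with
$$
\int\zeta^2a_x^2=\|(\zeta a)_x\|^2+\int\zeta\zeta''a^2,\qquad 3\zeta\zeta''-(\zeta^2)''=-k^2\zeta^2. \qquad\square
$$

The operator $L$ has essential spectrum $[1,\infty)$. Also $LQ'=0$, and $Q'$ has exactly one zero. By Sturm's oscillation theorem, $0$ is a simple eigenvalue and there is exactly one eigenvalue below it, which is simple and has an even eigenfunction $y_0$. Hence **$L$ is nonnegative on odd functions and invertible on even functions.**

**Lemma 3.** *For all sufficiently small $\mu>0$,*
$$
\int Vz^2\le2\|z'\|^2+(1-2\mu^2)\|z\|^2\qquad\text{for odd }z\in H^1, \tag{5}
$$
$$
\|y\|_\mu\lesssim\|Ly\|_\mu\qquad\text{for even }y\in H^2. \tag{6}
$$

*Proof.* For odd $z$, nonnegativity of $L$ gives $\int Vz^2\le\|z'\|^2+\|z\|^2$. Hardy's inequality $\int z^2/x^2\le4\|z'\|^2$ gives $\int Vz^2\lesssim\|z'\|^2$. Adding these bounds with weights $1-2\mu^2$ and $2\mu^2$ proves (5).

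For even $y$, put $z=\zeta_\mu y$. Then $Lz=\zeta_\mu Ly+2\mu\theta_\mu z'+\mu^2z$. By invertibility,
$$
\|z\|_{H^1}\lesssim\|Lz\|\lesssim\|Ly\|_\mu+\mu\|z\|_{H^1},
$$
which proves (6) for small $\mu$. $\square$

Fix such a $\mu\le\alpha/4$, depending only on $p$. Then
$$
(1+|x|)Q^\alpha\lesssim\zeta_\mu^2. \tag{7}
$$

## 3. Proof of Theorem 1

Let $w=u-Q$ and $N=f(Q+w)-f(Q)-Vw$. Then
$$
w_t=v_x,\qquad v_t=(Lw-N)_x. \tag{8}
$$
We assume $\delta\le1$, so that $|w|\le\delta\le1$. Pointwise,
$$
|N|\lesssim\delta^\alpha|w|,\qquad Q|N|\lesssim Q^\alpha w^2. \tag{9}
$$
The first bound holds because $f'$ is $\alpha$-Hölder on bounded sets. For $p\ge2$ the second is Taylor's formula. For $p<2$, take $s=w/Q$ in the inequality $|f(1+s)-1-ps|\lesssim s^2$, which then holds for all real $s$.

Let $\varepsilon\in(0,\mu]$, to be chosen in Step 4, and put $E(t)=E_\varepsilon(w(t),v(t))$. No implicit constant below depends on $\varepsilon$, $\delta$ or $T$.

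### Step 1. The virial of the perturbation

Put
$$
g=f(Q+w)-f(Q),\qquad G=\int_0^w\bigl(f(Q+s)-f(Q)\bigr)\,ds,
$$
so that $G_x=gw_x+Q'N$. Lemma 2 with $(a,b,q)=(w,v,-g_x)$ gives
$$
\frac d{dt}\int\theta_\varepsilon wv+\frac\varepsilon2E=\int g\,(\theta_\varepsilon w)_x=\varepsilon\int\zeta_\varepsilon^2(gw-G)-\int\theta_\varepsilon Q'N .
$$
By (9) and $|\theta_\varepsilon|\le\varepsilon|x|$,
$$
|gw|+|G|\lesssim(Q^\alpha+\delta^\alpha)w^2,\qquad |\theta_\varepsilon Q'N|\lesssim\varepsilon|x|Q^\alpha w^2 .
$$
By (7), the right-hand side of the identity is therefore $O(\varepsilon\|w\|_\mu^2+\varepsilon\delta^\alpha E)$. Integrating in time and dividing by $\varepsilon$,
$$
\int_0^TE\lesssim\frac{\delta^2}{\varepsilon}+\int_0^T\|w\|_\mu^2+\delta^\alpha\int_0^TE. \tag{10}
$$
It remains to bound $\int_0^T\|w\|_\mu^2$.

### Step 2. Averaging in time

For a bounded continuous function $y$ from $[0,\infty)$ to a Banach space, define
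$$
\bar y(t)=\int_0^\infty e^{-s}y(t+s)\,ds,\qquad\text{so that}\qquad \partial_t\bar y=\bar y-y. \tag{11}
$$
Averaging preserves parity and commutes with $\partial_t$, $\partial_x$ and $L$. Set
$$
a=\bar v,\qquad b=L\bar w-\bar N .
$$
Averaging (8) gives $\bar w_t=a_x$ and $a_t=b_x$. By (11), it follows that
$$
a_x=\bar w-w,\qquad b_x=\bar v-v, \tag{12}
$$
and that $(a,b)$ solves the dual system
$$
a_t=b_x,\qquad b_t=La_x+N-\bar N. \tag{13}
$$

By definition, $(a,b)$ is continuous in time and of size $O(\delta)$ in $L^2\times H^{-1}$. By (12), the same holds in $H^1\times H^1$. In particular $L\bar w=b+\bar N\in L^2$, so $\bar w\in H^2$.

We also need weighted bounds. Let $R=E+\bar E$. Jensen's inequality gives $\|\bar y\|_\varepsilon^2\le\overline{\|y\|_\varepsilon^2}$. Hence, by (12) and (9),
$$
\|\bar w\|_\varepsilon+\|\bar w_x\|_\varepsilon+\|a\|_\varepsilon+\|a_x\|_\varepsilon+\|b_x\|_\varepsilon\lesssim R^{1/2},
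\qquad
\|N\|_\varepsilon+\|\bar N\|_\varepsilon\lesssim\delta^\alpha R^{1/2}. \tag{14}
$$
Pairing the definition of $b$ with $\zeta_\varepsilon^2b$ gives
$$
\|b\|_\varepsilon^2=\int(\zeta_\varepsilon^2b)_x\,\bar w_x+\int\zeta_\varepsilon^2b\,\bigl((1-V)\bar w-\bar N\bigr)\lesssim R+R^{1/2}\|b\|_\varepsilon .
$$
Thus $\|b\|_\varepsilon^2\lesssim R$, and so
$$
E_\varepsilon(a,b)\lesssim R. \tag{15}
$$

Finally, $w=\bar w-a_x$, where $\bar w$ is even and $L\bar w=b+\bar N$. By (6), (14) and $\zeta_\mu\le\zeta_\varepsilon$,
$$
\|w\|_\mu^2\lesssim\|a_x\|_\mu^2+\|b\|_\mu^2+\delta^{2\alpha}R. \tag{16}
$$

### Step 3. The virial of the average

Let $\psi=\theta_\mu-\theta_\varepsilon$ and $J=\int\psi ab$. Then $|J|\lesssim\delta^2$, and
$$
x\psi\ge0,\qquad \psi'\le\mu\zeta_\mu^2,\qquad |\psi|\le1-|\theta_\varepsilon|\le\zeta_\varepsilon^2 .
$$
System (13) has the form in Lemma 2, with $q=-Va_x+N-\bar N$. Subtracting (4) with $k=\varepsilon$ from (4) with $k=\mu$,
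$$
\dot J=-\frac\mu2E_\mu(a,b)+\frac12\int(\psi V)'a^2+\frac\varepsilon2E_\varepsilon(a,b)+\int\psi a\,(N-\bar N).
$$
By (14), (15) and $|\psi|\le\zeta_\varepsilon^2$, the last two terms are $O((\varepsilon+\delta^\alpha)R)$.

For the first two terms, let $z=\zeta_\mu a$, which is odd. Since $\psi V'\le0$, we have $\int(\psi V)'a^2\le\mu\int Vz^2$. By (5) and $\zeta_\mu a_x=z_x+\mu\theta_\mu z$,
$$
E_\mu(a,b)-\int Vz^2\ \ge\ \|z_x\|^2+\mu^2\|z\|^2+\|b\|_\mu^2\ \ge\ \tfrac12\|a_x\|_\mu^2+\|b\|_\mu^2 .
$$
Therefore
$$
\dot J\le-\frac\mu4\bigl(\|a_x\|_\mu^2+\|b\|_\mu^2\bigr)+C(\varepsilon+\delta^\alpha)R .
$$
By (11),
$$
\int_0^TR=2\int_0^TE+\bar E(T)-\bar E(0)\le2\int_0^TE+C\delta^2 .
$$
Integrating the inequality for $\dot J$ and using (16), we obtain
$$
\int_0^T\|w\|_\mu^2\lesssim\delta^2+(\varepsilon+\delta^\alpha)\int_0^TE. \tag{17}
$$

### Step 4. Conclusion

By (10) and (17), there is $C_0$, depending only on $p$, such that
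$$
\int_0^TE\le \frac{C_0\delta^2}{\varepsilon}+C_0(\varepsilon+\delta^\alpha)\int_0^TE .
$$
Choose $\varepsilon\le\mu$ and $\delta_*\le1$ with $C_0(\varepsilon+\delta_*^\alpha)\le\frac12$. Absorbing the last term and letting $T\to\infty$ proves (2).

Let $\eta\in C_c^\infty(\mathbb R)$. The functions $\langle w(t),\eta\rangle$ and $\langle v(t),\eta\rangle$ are square integrable by (2), and have bounded derivatives by (8). Hence they tend to $0$. Since $(w,v)$ is bounded in $H^1\times L^2$, it tends weakly to $0$ there.

For any $\gamma>0$, the operator $(1-\gamma\partial_x^2)^{-1}\partial_x$ is bounded from $L^2$ to $H^1$. Since $u_t=v_x$, both $w$ and $(1-\gamma\partial_x^2)^{-1}u_t$ tend weakly to $0$ in $H^1$. The restriction map $H^1(\mathbb R)\to L^\infty(I)$ is compact, so (3) follows. $\blacksquare$

## 4. Complement: the manifold of trapped solutions

The companion result [M, Theorem 1.2] describes the solutions that satisfy the hypothesis of Theorem 1. We include a proof, following the shooting argument of [KMM] and [M]. To allow $p<2$, we estimate differences of solutions in a weaker norm.

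We use the standard local theory ([Li, Theorem 4.2]; in this form, [BCDM, Theorem 1.1]). For $p>1$, system (1) has a unique local solution in $H^1\times L^2$, with existence time depending only on the norm of the data. The solution depends continuously on the data and conserves the energy
$$
\mathcal H(u,v)=\int\Bigl(v^2+u^2+u_x^2-\tfrac{2}{p+1}|u|^{p+1}\Bigr).
$$

**The unstable mode.** The operator $-\partial_xL\partial_x$ is self-adjoint on odd functions, with essential spectrum $[0,\infty)$. Its quadratic form $\langle L\chi',\chi'\rangle$ takes negative values, because $\langle LQ,Q\rangle<0$ and derivatives of odd $H^2$ functions are dense among even $H^1$ functions. So there are $\nu>0$ and an odd $\chi\in H^\infty$ with $\|\chi\|=1$ such that $\phi_0=\chi'$ satisfies
$$
(L\phi_0)'=\nu^2\chi,\qquad\langle L\phi_0,\phi_0\rangle=-\nu^2 .
$$
Define
$$
Y_\pm=(\phi_0,\pm\nu\chi),\qquad
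\ell_\pm(w,v)=-\frac{\langle w,L\phi_0\rangle}{2\nu^2}\pm\frac{\langle v,\chi\rangle}{2\nu}.
$$
Then $\ell_\pm(Y_\pm)=1$ and $\ell_\pm(Y_\mp)=0$. The functional $2\ell_+$ is the pairing with the vector $Z_+$ of [M], with the sign of its first component corrected as in [LWZ].

**Theorem 4.** *Let $p>1$. There are $C,\delta_0>0$ and a real Lipschitz function $h$ on*
$$
\mathcal A_0=\{\xi\in X:\ \|\xi\|_X<\delta_0,\ \ell_+(\xi)=0\},
\qquad |h(\xi)|\le C\|\xi\|_X^{\min(p,2)},
$$
*such that $\mathcal M=\{(Q,0)+\xi+h(\xi)Y_+:\xi\in\mathcal A_0\}$ has the following properties. Write $U=(u-Q,v)$.*

1. *A solution starting on $\mathcal M$ is global, and $\|U(t)\|_X\le C\|U(0)\|_X$ for all $t\ge0$.*
2. *A global solution with $\sup_{t\ge0}\|U(t)\|_X\le\delta_0/2$ lies on $\mathcal M$ for all $t\ge0$.*

Theorem 1.2 of [M] is stated for $p>1$ with the exponent $3/2$, although its proof uses quadratic bounds on $N$ that require $p\ge2$. Theorem 4 contains that statement for $p\ge3/2$. For $1<p<3/2$ we obtain the exponent $p$ and do not claim $3/2$. This does not affect Theorem 1.

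*Proof.* **Coercivity.** Let $B(U)=\langle Lw,w\rangle+\|v\|^2$, and abbreviate $\ell_\pm=\ell_\pm(U)$. For even $y\perp y_0$ we have $\langle Ly,y\rangle\gtrsim\|y\|_{H^1}^2$. In particular $\langle\phi_0,y_0\rangle\ne0$, so every even $w$ can be written $w=y+s\phi_0$ with $y\perp y_0$. If $\langle w,L\phi_0\rangle=0$, then
$$
\langle Lw,w\rangle=\langle Ly,y\rangle+\nu^2s^2\gtrsim\|w\|_{H^1}^2 .
$$
So $B$ is coercive on $\ker\ell_+\cap\ker\ell_-$. Since $B(U-\ell_+Y_+-\ell_-Y_-)=B(U)+4\nu^2\ell_+\ell_-$, we get
$$
\|U\|_X^2\lesssim|B(U)|+\ell_+^2+\ell_-^2\qquad(U\in X). \tag{18}
$$
Along solutions with $\|U\|_X\le1$, (8) and (9) give
$$
\dot\ell_\pm=\pm\nu\ell_\pm\pm\frac{\langle N,\phi_0\rangle}{2\nu},
\qquad
\mathcal H(u,v)-\mathcal H(Q,0)=B(U)+O(\|U\|_X^{2+\alpha}). \tag{19}
$$

**Existence.** Put $h(0)=0$. Let $\ell_+(\xi)=0$ and $r=\|\xi\|_X>0$, and take $U(0)=\xi+\beta Y_+$ with $|\beta|\le r$. Suppose that $|\ell_+|\le r$ and $\|U\|_X\le Kr$ on $[0,T]$.

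If $r$ is small in terms of $K$, the forcing term in (19) is at most $\nu r/2$ in absolute value. Then (19) gives $|\ell_-|\lesssim r$ and $|B(U)|\lesssim r^2$, with constants independent of $K$. For a large fixed $K$, (18) improves the assumed bound to $\|U\|_X\le Kr/2$. Hence the solution exists and satisfies $\|U\|_X\le Kr$ as long as $|\ell_+|\le r$.

When $|\ell_+|$ first reaches $r$, its derivative is at least $\nu r/2$. So the sets of $\beta$ for which this happens at $+r$, respectively at $-r$, are disjoint and relatively open in $[-r,r]$. They contain $r$ and $-r$ respectively. By connectedness, some $\beta=:h(\xi)$ lies in neither. The corresponding solution is global, with $\|U\|_X\le K\|\xi\|_X$.

**A linear bound.** Let $X^s$ be the even–odd subspace of $H^s\times H^{s-1}$. Put $AU=(v_x,(Lw)_x)$ and $PU=U-\ell_+(U)Y_+$. On each $X^s$, the operator $A$ is a bounded perturbation of a skew-adjoint operator with domain $X^{s+2}$, so it generates a group.

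This group conserves $B$ and multiplies $\ell_\pm$ by $e^{\pm\nu t}$. By (18), $e^{tA}P$ is bounded on $X^1$ uniformly in $t\ge0$. It commutes with $\lambda-A$, which is an isomorphism $X^1\to X^{-1}$ for large $\lambda$. So it is also uniformly bounded on $X^{-1}$ and, by interpolation, on $X^0$.

**Differences.** Let $U_1,U_2$ solve (8), with $X$-norms at most $\delta$ for all $t\ge0$. Put
$$
D=U_1-U_2,\qquad S=\sup_{t\ge0}e^{-\nu t/2}\|D(t)\|_{X^0}<\infty .
$$
The source $(0,-(N_1-N_2)_x)$ has $X^0$-norm $O(\delta^\alpha\|D\|_{X^0})$. Since $\ell_+(D)$ is bounded, we may integrate its equation backward from $+\infty$. Using also Duhamel's formula for $PD$, we get
$$
|\ell_+(D(t))|\lesssim\delta^\alpha Se^{\nu t/2},\qquad
\|PD(t)\|_{X^0}\lesssim\|PD(0)\|_X+\delta^\alpha Se^{\nu t/2}.
$$
For small $\delta$ it follows that $S\lesssim\|PD(0)\|_X$, and hence
$$
|\ell_+(D(0))|\lesssim\delta^\alpha\|PD(0)\|_X. \tag{20}
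$$

Take $\delta_0$ small. With $\delta=K\delta_0$, (20) shows that $h$ is Lipschitz. With $U_2=0$ and $\delta=K\|\xi\|_X$, it gives $|h(\xi)|\lesssim\|\xi\|_X^{1+\alpha}$. Thus $\|\xi\|_X\le2\|\xi+h(\xi)Y_+\|_X$, which proves property 1.

For a solution as in property 2, (20) with $U_2=0$ shows that $\xi=PU(0)$ belongs to $\mathcal A_0$. Applying (20) to $U$ and the solution constructed from $\xi$ gives $\ell_+(U(0))=h(\xi)$. Time translation completes the proof. $\blacksquare$

After decreasing $\delta_0$, Theorem 1 applies to every solution starting on $\mathcal M$, for every $p>1$.
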